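# A short proof of the Frobenius–Schur theorem for Hopf algebras from the axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Linchenko–Montgomery theorem, including its positive-characteristic case. Earlier proofs quote the theorems of Larson–Radford and Etingof–Gelaki that the antipode is an involution, and that is where the difficulty lies. We prove this too. We use no Hopf modules, bialgebra cohomology, tensor categories or classification of involutions. The facts needed about integrals come from one linear bijection, and the passage to positive characteristic comes from one explicit conjugation of the coproduct, iterated.

## 1. Introduction

Throughout, $H$ is a finite-dimensional semisimple Hopf algebra over an algebraically closed field $k$, with counit $\varepsilon$ and antipode $S$. We write $\Delta(h)=h_1\otimes h_2$, omitting summation signs, and denote identity maps by $I$. Modules are finite-dimensional left modules.

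Let $\Lambda$ be the central idempotent belonging to the trivial module. It is the normalized integral:
$$h\Lambda=\Lambda h=\varepsilon(h)\Lambda,\qquad \varepsilon(\Lambda)=1 .$$
For a module $V$ with character $\chi$, put
$$\nu_2(\chi)=\chi(\Lambda_1\Lambda_2).$$
The dual $V^*$ is a module by $(hf)(v)=f(S(h)v)$. A bilinear form $b$ on $V$ is *invariant* if $b(h_1v,h_2w)=\varepsilon(h)b(v,w)$ for all $h,v,w$.

**Theorem** (Linchenko–Montgomery [LM, Theorem 3.1]). *If $\operatorname{char}k=p>0$, assume that $p\ne2$ and that $H^*$ is semisimple. Let $V$ be a simple module with character $\chi$.*

1. *$\nu_2(\chi)\in\{0,1,-1\}$.*
2. *$\nu_2(\chi)\neq0$ if and only if $V\cong V^*$. Moreover, $\nu_2(\chi)=1$ (respectively $-1$) if and only if $V$ has a nondegenerate invariant form that is symmetric (respectively skew-symmetric).*
3. *The trace of $S$ on $H$ is $\sum_{\chi\in\operatorname{Irr}(H)}\nu_2(\chi)\chi(1)$.*

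### Previous proofs

The proofs I know have two parts.

*Deducing the theorem from $S^2=I$.* The original proof uses Albert's classification of involutions, dual bases, and two theorems of Larson on characters. The simplest later proofs interpret $\nu_2$ as the trace of a flip, acting on invariant tensors (Kashina–Sommerhäuser–Zhu [KSZ, §2]) or on invariant forms (Shimizu [Sh, §§2–3]). See also [FGSV, Sc].

*Proving $S^2=I$.* This part is always quoted. It is no side issue, since the theorem in turn implies it (Section 6).

- In characteristic zero it is due to Larson and Radford [LR1, LR2]. They build on the theory of integrals [LS] and Radford's formula for $S^4$ [R]. Passman and Quinn [PQ] gave a streamlined account.
- In characteristic $p$ it is due in general to Etingof and Gelaki [EG]. They lift $H$ to characteristic zero by deforming product and coproduct together. The obstructions lie in the cohomology of the Gerstenhaber–Schack bicomplex, which vanishes by a theorem of Ştefan [St]. A categorical version is in [ENO].

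### What is new

The contribution is a simpler proof of the whole theorem, with both parts included. There are two simplifications.

1. **Lifting without cohomology theory (Section 5).** We keep the product fixed and only conjugate the coproduct. The failure of coassociativity is the commutator with a single tensor $\varphi\in H^{\otimes3}$. Applying an integral to the first leg of $\varphi$ gives the required correction. This one computation replaces the bicomplex, its three-component obstruction, and Ştefan's theorem.
2. **No prior theory of integrals (Section 3).** The equation $S(\Lambda_1)\Lambda_2=1$ shows at once that $f\mapsto f(\Lambda_1)\Lambda_2$ is bijective. The dual integral, the bijectivity of $S$, and the needed cases of Radford's formula and the Larson–Radford trace formula then take a few lines each.

I claim no new idea in Sections 2 and 4. The former is the flip argument reduced to its essentials, and the latter is a condensed form of Larson and Radford's argument.

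Section 5 takes the strategy of lifting to Witt vectors from [EG]. Its averaging device, Lemma 2, is due to Drinfeld. It is applied to derivations in [EG, Remark 1.4], and similar averaging underlies Ocneanu rigidity [ENO, §§6–7].

Beyond linear algebra, we use only the following:

- Wedderburn theory, Schur's lemma, and the fact that automorphisms of $M_n(k)$ are inner;
- $S$ is an algebra and coalgebra antihomomorphism, and distinct grouplike elements are linearly independent;
- if $\operatorname{char}k=p>0$, there is a complete discrete valuation ring $W$ of characteristic zero with maximal ideal $pW$ and residue field $k$ [Se, II.5, Theorem 3].

## 2. Proof of the theorem when $S^2=I$

A form $b$ on a module $V$ is invariant if and only if
$$b(hv,w)=b(v,S(h)w)\qquad\text{for all }h,v,w. \tag{1}$$
Indeed, invariance gives $b(hv,w)=b(h_1v,h_2S(h_3)w)=b(v,S(h)w)$. Conversely, (1) gives $b(h_1v,h_2w)=b(v,S(h_1)h_2w)=\varepsilon(h)b(v,w)$. So the space $B(V)$ of invariant forms is isomorphic to $\operatorname{Hom}_H(V,V^*)$.

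On the space of all bilinear forms define
$$(\tau b)(v,w)=b(w,v),\qquad (Pb)(v,w)=b(\Lambda_1v,\Lambda_2w).$$
Then $P$ is a projection onto $B(V)$. Since $S^2=I$, condition (1) is symmetric in the two arguments, so $\tau$ preserves $B(V)$. Hence $\operatorname{Tr}(\tau|_{B(V)})=\operatorname{Tr}(\tau P)$. Computing the last trace in a basis of $V$ gives, for any module $V$,
$$\operatorname{Tr}(\tau|_{B(V)})=\sum_{i,j}(\Lambda_1)_{ij}(\Lambda_2)_{ji}=\nu_2(\chi_V). \tag{2}$$

**Take $V$ simple.** Then $V^*$ is simple too. By Schur's lemma, $B(V)=0$ if $V\not\cong V^*$, and otherwise $B(V)$ is spanned by one nondegenerate form $b$. In the first case (2) gives $\nu_2(\chi)=0$. In the second case $\tau b=\pm b$, since $\tau^2=I$, and (2) says that the sign is $\nu_2(\chi)$. This proves parts 1 and 2.

**Take $V=H$.** By (1), the invariant forms are exactly $b_f(x,y)=f(S(x)y)$ with $f\in H^*$, and $f=b_f(1,\cdot)$. Since $(\tau b_f)(1,y)=f(S(y))$, we have $\tau b_f=b_{f\circ S}$. So the left side of (2) is $\operatorname{Tr}S$. The character of $H$ is $\sum_\chi\chi(1)\chi$, which proves part 3. ∎

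It remains to prove $S^2=I$, which we no longer assume.

## 3. The dual integral

The product in $H^*$ is $(fg)(h)=f(h_1)g(h_2)$. For $f\in H^*$ put $R_f(h)=h_1f(h_2)$, so that $R_fR_g=R_{fg}$.

**Lemma 1.** *The map $S$ is bijective. There are a nonzero $\lambda\in H^*$ and a grouplike $a\in H$ such that, for all $h,x\in H$ and $f\in H^*$:*

- (a) $\lambda(h_1)h_2=\lambda(h)1$ *and* $h_1\lambda(h_2)=\lambda(h)a$;
- (b) $\lambda(S^2(h)x)=\lambda(xh)$;
- (c) $S^4(h)=aha^{-1}$;
- (d) $\operatorname{Tr}(S^2R_f)=\lambda(1)f(\Lambda)$.

*Proof.* Simplify each of $S(h_1)h_2\Lambda_1\otimes h_3\Lambda_2$ and $\Lambda_1h_1\otimes\Lambda_2h_2S(h_3)$ in two ways, once by the defining property of $\Lambda$ and once by the antipode axiom. This gives
$$S(h)\Lambda_1\otimes\Lambda_2=\Lambda_1\otimes h\Lambda_2,\qquad \Lambda_1h\otimes\Lambda_2=\Lambda_1\otimes\Lambda_2S(h). \tag{3}$$

Define $F:H^*\to H$ by $F(f)=f(\Lambda_1)\Lambda_2$. Its image $L$ is a left ideal, by the first identity in (3). Since $\Delta(\Lambda)\in H\otimes L$, this ideal contains $S(\Lambda_1)\Lambda_2=1$. So $F$ is surjective, hence bijective. Put
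$$\lambda=F^{-1}(1),\qquad a=\Lambda_1\lambda(\Lambda_2).$$
Applying $\lambda\otimes I$ to (3) gives
$$\lambda(S(h)\Lambda_1)\Lambda_2=h,\qquad \lambda(\Lambda_1h)\Lambda_2=S(h). \tag{4}$$
By the first identity, $S$ is injective, hence bijective.

(a) Applying $\Delta$ to $F(\lambda)=1$ gives $\lambda(\Lambda_1)\Lambda_2\otimes\Lambda_3=1\otimes1$. Thus $F(\lambda f)=f(1)1$, so $\lambda f=f(1)\lambda$ for all $f$. This is the first formula. Using it,
$$F(f\lambda)=f(\Lambda_1)\lambda(\Lambda_2)\Lambda_3=f(a)1 .$$
So $f\lambda=f(a)\lambda$, which is the second formula. It also shows that $f\mapsto f(a)$ is a unital algebra map, that is, $a$ is grouplike.

(b) By (4), $F$ sends both $x\mapsto\lambda(S^2(h)x)$ and $x\mapsto\lambda(xh)$ to $S(h)$.

(c) By (3), then (b), then (3) again,
$$ah=\Lambda_1\lambda(\Lambda_2S(h))=\Lambda_1\lambda(S^3(h)\Lambda_2)=S^4(h)a.$$

(d) By (4), $h=\lambda(\Lambda_1S^{-1}(h))\Lambda_2$ for all $h$. Hence every linear map $U:H\to H$ has trace $\lambda(\Lambda_1S^{-1}(U\Lambda_2))$. For $U=S^2R_f$ this equals $\lambda(\Lambda_1S(\Lambda_2))f(\Lambda_3)=\lambda(1)f(\Lambda)$. ∎

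## 4. $S^2=I$ in characteristic zero

Let $N=\dim H$ and $T=\operatorname{Tr}S^2$. By Lemma 1(d) with $f=\varepsilon$, we have $T=\lambda(1)$.

**$T$ is a positive integer.** The grouplike elements form a finite group, so $S^2$ has finite order by Lemma 1(c). Embed in $\mathbb C$ the subfield of $k$ generated by the roots of unity.

The automorphism $S^2$ permutes the simple factors of $H$, and only the factors it preserves contribute to $T$. On such a factor it is conjugation by a matrix $g$. Some power of $g$ is scalar, so after rescaling $g$ has finite order. The factor then contributes
$$\operatorname{tr}(g)\operatorname{tr}(g^{-1})=|\operatorname{tr}g|^2\ge0 .$$
The factor $k\Lambda$ contributes $1$, so $T>0$.

In particular $\lambda(1)\neq0$, and Lemma 1(a) with $h=1$ gives $a=1$. Hence $S^4=I$, so $S^2$ is diagonalizable with eigenvalues $\pm1$.

**$N$ divides $T$.** Let $\rho$ be the character of the regular module. Then $\rho(\Lambda)=\dim\Lambda H=1$, and $\rho\circ S^2=\rho$ because $S^2$ is an algebra automorphism.

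The map $x\otimes y\mapsto x_1\otimes x_2y$ has inverse $x\otimes y\mapsto x_1\otimes S(x_2)y$. It identifies a sum of $N$ regular modules with the tensor square of the regular module, so $\rho^2=N\rho$.

Therefore $E=R_\rho/N$ is a projection commuting with $S^2$. By Lemma 1(d),
$$T=\operatorname{Tr}(S^2R_\rho)=N\operatorname{Tr}(S^2|_{E(H)})\in N\mathbb Z .$$

Thus $T$ is both a positive multiple of $N$ and a sum of $N$ eigenvalues $\pm1$. All the eigenvalues must be $1$, so $S^2=I$. ∎

## 5. $S^2=I$ in characteristic $p$

Now let $\operatorname{char}k=p>0$ and let $H^*$ be semisimple. By Lemma 1(a), $k\lambda$ is a nonzero ideal of $H^*$ and $\lambda^2=\lambda(1)\lambda$. This ideal cannot be nilpotent, so $\lambda(1)\ne0$. Rescale $\lambda$ so that $\lambda(1)=1$; this does not affect (a) and (b).

Let $\Delta_n:H\to H^{\otimes n}$ be the iterated coproduct. Let $\pi=\lambda\otimes I:H^{\otimes(n+1)}\to H^{\otimes n}$ apply $\lambda$ to the first leg.

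**Lemma 2.** *If $\psi\in H^{\otimes4}$ commutes with $\Delta_4(H)$, then $\pi(\psi)$ commutes with $\Delta_3(H)$.*

*Proof.* By Lemma 1(b),
$$\lambda(S(h_1)xh_2)=\lambda(S^2(h_2)S(h_1)x)=\varepsilon(h)\lambda(x).$$
Write $\psi=x\otimes y\in H\otimes H^{\otimes3}$, omitting the summation sign. Then
$$\lambda(x)\,y\Delta_3(h)=\lambda(S(h_1)xh_2)\,y\Delta_3(h_3)=\lambda(S(h_1)h_2x)\,\Delta_3(h_3)y=\lambda(x)\,\Delta_3(h)y .$$
∎

Write $H=\prod_iM_{n_i}(k)$ and put $A=\prod_iM_{n_i}(W)$, so that $A/pA=H$. We make $A$ a Hopf algebra over $W$ that reduces to $H$. Tensor powers of $A$ are taken over $W$.

### Step 1. Lift $\Delta$ as an algebra map

The algebra $H\otimes H$ is a product of matrix algebras, and each component $H\to M_m(k)$ of $\Delta$ is a representation. It therefore has the form
$$(x_i)_i\longmapsto g\operatorname{diag}(x_{i_1},\dots,x_{i_s})\,g^{-1},\qquad g\in GL_m(k).$$
Lift each $g$ to $GL_m(W)$. The same formulas then define a unital algebra map $D:A\to A\otimes A$ that reduces to $\Delta$.

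### Step 2. Conjugate $D$ until it is coassociative

Put $C=(I\otimes D)D-(D\otimes I)D$. Then $C\equiv0\pmod p$. Suppose that $C\equiv0\pmod{p^r}$ for some $r\ge1$. We construct a conjugate $D'\equiv D\pmod{p^r}$ that is coassociative modulo $p^{r+1}$.

*The error is a commutator.* Let $\delta:H\to H^{\otimes3}$ be the reduction of $C/p^r$ modulo $p$. Since $C$ is a difference of two algebra maps that both reduce to $\Delta_3$,
$$\delta(xy)=\delta(x)\Delta_3(y)+\Delta_3(x)\delta(y).$$
Put $\varphi=-\Delta_3(S(\Lambda_1))\,\delta(\Lambda_2)$. Applying $S\otimes I$ to the second identity in (3), and using that $S$ is onto, gives $xS(\Lambda_1)\otimes\Lambda_2=S(\Lambda_1)\otimes\Lambda_2x$. Hence
$$\Delta_3(x)\varphi=-\Delta_3(S(\Lambda_1))\,\delta(\Lambda_2x)=\varphi\Delta_3(x)-\delta(x),$$
that is,
$$\delta(x)=[\varphi,\Delta_3(x)]. \tag{5}$$

*Average the pentagon.* For any linear map $D$,
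$$(I\otimes C)D-(D\otimes I\otimes I)C+(I\otimes D\otimes I)C-(I\otimes I\otimes D)C+(C\otimes I)D=0,$$
because, on expanding, each of the five bracketings of four factors occurs twice with opposite signs. Divide by $p^r$, reduce modulo $p$, and substitute (5). The result says that
$$\psi=1\otimes\varphi-(\Delta\otimes I\otimes I)\varphi+(I\otimes\Delta\otimes I)\varphi-(I\otimes I\otimes\Delta)\varphi+\varphi\otimes1$$
commutes with $\Delta_4(H)$.

Put $j=\pi(\varphi)\in H\otimes H$. Apply $\pi$ to $\psi$, using $\lambda(1)=1$ in the first term and Lemma 1(a) in the second. We get $\pi(\psi)=\varphi-\varphi'$, where
$$\varphi'=1\otimes j+(I\otimes\Delta)j-j\otimes1-(\Delta\otimes I)j .$$
By Lemma 2, $\varphi-\varphi'$ commutes with $\Delta_3(H)$. So (5) becomes
$$\delta(x)=[\varphi',\Delta_3(x)]. \tag{6}$$

*Correct $D$.* Lift $j$ to $\tilde\jmath\in A\otimes A$ and put
$$J=1-p^r\tilde\jmath,\qquad D'(x)=JD(x)J^{-1}.$$
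Then $D'$ is an algebra map and $D'\equiv D\pmod{p^r}$. Replacing $D$ by $D'$ conjugates $(I\otimes D)D$ by $(1\otimes J)\cdot(I\otimes D)(J)$. It conjugates $(D\otimes I)D$ by $(J\otimes1)\cdot(D\otimes I)(J)$.

Expand modulo $p^{r+1}$, using $2r\ge r+1$. The effect is to replace $\delta(x)$ by $\delta(x)-[\varphi',\Delta_3(x)]$, which is zero by (6). So $D'$ is coassociative modulo $p^{r+1}$.

Since $W$ is complete, the successive corrections converge to a coassociative unital algebra map that reduces to $\Delta$. We call it $D$ again.

### Step 3. The counit and antipode

Let $\tilde\varepsilon:A\to W$ be the projection onto the factor that lifts $k\Lambda$. The algebra map $(\tilde\varepsilon\otimes\tilde\varepsilon)D$ sends the identity element of this factor to an idempotent of $W$ congruent to $1$, hence to $1$. So $(\tilde\varepsilon\otimes\tilde\varepsilon)D=\tilde\varepsilon$.

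By coassociativity, the operators $(\tilde\varepsilon\otimes I)D$ and $(I\otimes\tilde\varepsilon)D$ are therefore idempotent. They are congruent to $I$ modulo $p$, hence invertible, hence equal to $I$. Thus $A$ is a bialgebra.

The convolution algebra $\operatorname{End}_W(A)$ is free of finite rank over $W$. Left and right convolution by $I$ are invertible modulo $p$, so their determinants are units. Hence $I$ has a convolution inverse $\tilde S$. This is an antipode, and it reduces to $S$.

Finally, let $K$ be an algebraic closure of the fraction field of $W$. Then $A\otimes_WK=\prod_iM_{n_i}(K)$ is a semisimple Hopf algebra in characteristic zero. Section 4 gives $\tilde S^2=I$, and reducing modulo $p$ gives $S^2=I$. ∎

Together with Section 2, this completes the proof of the Theorem.

## 6. Remark: the theorem implies $S^2=I$

This section is not part of the proof. It shows that quoting $S^2=I$ amounts to quoting a statement equivalent to the Theorem. Assume the Theorem for all Hopf algebras over $k$ that satisfy its hypotheses, and let $H$ be one of them.

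If a module has a nondegenerate invariant form $b$ that is symmetric or skew-symmetric, then (1) gives
$$b(hv,w)=\pm b(S(h)w,v)=b(S^2(h)v,w).$$
So $h-S^2(h)$ annihilates every self-dual simple module.

Now let $V$ be simple and not self-dual. By Lemma 1(b) and (4), $S^2$ fixes the centre of $H$, so $V^{**}\cong V$. Consider the Hopf algebra $(H\otimes H)\rtimes kC_2$, where $C_2$ swaps the factors. It satisfies the hypotheses: it is semisimple because $2\neq0$ in $k$, and as a coalgebra it is $H\otimes H\otimes kC_2$.

Its induced module $U=(V\otimes V^*)\oplus(V^*\otimes V)$ is simple, because $C_2$ swaps two nonisomorphic simple $H\otimes H$-modules. It is self-dual by Frobenius reciprocity, because $U^*$ contains $V^{**}\otimes V^*\cong V\otimes V^*$. By the previous case, $(h-S^2(h))\otimes1$ annihilates $U$.

Thus $h-S^2(h)$ annihilates every simple $H$-module, and so it is zero.
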